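# The sharp line tension in higher-order phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge2$ we compute the $\Gamma$-limit of
$$\varepsilon^{2k-1}\int_\Omega|D^ku|^2+\frac1\varepsilon\int_\Omega W(u)+\lambda_\varepsilon\int_{\partial\Omega}V(Tu)$$
in all scaling regimes of $\lambda_\varepsilon$. The double-well potentials $W$ and $V$ are only assumed to be continuous and bounded away from zero at infinity. The case $k=2$, $\varepsilon\lambda_\varepsilon^{2/3}\sim1$ proves a conjecture of Galvão-Sousa, with lifting constant $3/(4\pi)$. We also find the exact Hölder exponent of $\partial\Omega$ that the limit formula requires. In the conjectured case, with quadratic wells, the formula holds on all $C^{1,\gamma}$ domains if and only if $\gamma>1/6$.

**Keywords:** $\Gamma$-convergence, line tension, sharp trace inequality, rough boundaries.

**AMS subject classification:** 49J45, 49Q20, 46E35.

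## 1. Introduction

Let $k,N\ge2$ and let $\Omega\subset\mathbb R^N$ be a bounded open set of class $C^{k-1,\gamma}$, $0<\gamma<1$. Its finitely many components can be treated separately, so we take it connected. For $u\in H^k(\Omega)$ with trace $Tu$, and $\lambda_\varepsilon>0$, set
$$\mathcal F_\varepsilon(u):=\int_\Omega e_\varepsilon(u)\,dx+\lambda_\varepsilon\int_{\partial\Omega}V(Tu)\,d\mathcal H^{N-1},\qquad e_\varepsilon(u):=\varepsilon^{2k-1}|D^ku|^2+\frac{W(u)}\varepsilon,$$
where $|D^ku|^2=\sum|\partial_{i_1}\cdots\partial_{i_k}u|^2$. The standing hypotheses are:

* **(H1)** $W,V:\mathbb R\to[0,\infty)$ are continuous, $W^{-1}(0)=\{a,b\}$ and $V^{-1}(0)=\{\alpha,\beta\}$, with $a<b$ and $\alpha<\beta$.
* **(H2)** $\liminf_{|z|\to\infty}W(z)>0$ and $\liminf_{|z|\to\infty}V(z)>0$.

If the trace passes from $\alpha$ to $\beta$ over a distance $\rho$, the cost per unit of interface is about $\varepsilon^{2k-1}\rho^{2-2k}+\lambda_\varepsilon\rho$. The optimal width and cost are therefore of order
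$$\rho_\varepsilon:=\varepsilon\lambda_\varepsilon^{-\frac1{2k-1}},\qquad L_\varepsilon:=\lambda_\varepsilon\rho_\varepsilon=\varepsilon\lambda_\varepsilon^{\frac{2k-2}{2k-1}}.$$
We assume that $\lambda_\varepsilon\to\Lambda\in[0,\infty]$ and $L_\varepsilon\to L\in[0,\infty]$. Note that $L>0$ forces $\Lambda=\infty$.

First-order models with a boundary potential were analyzed by Modica [13] and by Alberti, Bouchitté and Seppecher [1]. Without the boundary term, the limit of $\mathcal F_\varepsilon$ is due to Fonseca and Mantegazza [9] for $k=2$ and to Brusca, Donati and Solci [6] for general $k$. Fractional orders are treated in [14, 5], and one-dimensional Dirichlet conditions in [11].

The closest work is that of Galvão-Sousa [10]. For $k=2$, $0<L<\infty$, $C^2$ domains, and potentials satisfying quadratic lower bounds, he proved compactness together with lower and upper bounds whose line-tension constants differ. He conjectured the form of the limit. We are not aware of a later result closing this gap.

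**Theorem 1.1 (Compactness).** *Let $\varepsilon_n\to0$ and $\sup_n\mathcal F_{\varepsilon_n}(u_n)<\infty$. Then a subsequence of $u_n$ converges in measure to some $u\in BV(\Omega;\{a,b\})$.*

*If $L>0$, a subsequence of $Tu_n$ converges in measure to some $v\in BV(\partial\Omega;\{\alpha,\beta\})$. For this it is enough that $\mathcal F_{\varepsilon_n}(u_n)/L_{\varepsilon_n}$ be bounded.*

*If $W$ and $V$ grow at least quadratically, these convergences hold in $L^2$.*

To describe the limit, write
$$E(f;I):=\int_I\big(|f^{(k)}|^2+W(f)\big)dt,\qquad |g|_*^2:=\iint_{\mathbb R^2}\frac{|g^{(k-1)}(x)-g^{(k-1)}(y)|^2}{|x-y|^2}\,dx\,dy,$$
and introduce the following constants.

1. The surface tension $m$ is the infimum of $E(f;\mathbb R)$ over $f\in H^k_{\rm loc}(\mathbb R)$ equal to $a$ near $-\infty$ and to $b$ near $+\infty$.

2. For $z\in\{a,b\}$ and $\xi\in\mathbb R$, the wall energy $\sigma(z,\xi)$ is the infimum of $E(f;(0,\infty))$ over $f\in H^k_{\rm loc}([0,\infty))$ with $f(0)=\xi$ and $f=z$ near $+\infty$.

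3. The lifting constant is
$$\zeta_k:=\frac{2^{k-2}}{\pi}\Bigg(\sum_{j=0}^{k-1}\frac1{S_j}\binom{k-1}{j}^2\Bigg)^{-1},\qquad S_j:=\sum_{i=j+1}^k\binom ki.$$
Thus $\zeta_2=3/(4\pi)$ and $\zeta_3=14/(15\pi)$.

4. The line tension is
$$c:=\inf\Big\{\zeta_k|g|_*^2+\int_{\mathbb R}V(g)\,dx:\ g\in H^{k-1/2}_{\rm loc}(\mathbb R),\ g(-\infty)=\alpha,\ g(+\infty)=\beta\Big\}.$$

Let $\mathcal T(v):=\operatorname{Per}_{\partial\Omega}(\{v=\alpha\})$ for $v\in BV(\partial\Omega;\{\alpha,\beta\})$, and $\mathcal T(v):=\infty$ for all other measurable $v:\partial\Omega\to\mathbb R$. With the convention $0\cdot\infty=0$, put
$$\mathcal F_0(u,v):=m\operatorname{Per}_\Omega(\{u=a\})+\int_{\partial\Omega}\sigma(Tu,v)\,d\mathcal H^{N-1}+\Lambda\int_{\partial\Omega}V(v)\,d\mathcal H^{N-1}+cL\,\mathcal T(v)$$
if $u\in BV(\Omega;\{a,b\})$, and $\mathcal F_0(u,v):=\infty$ otherwise.

Let $V^*(t):=\max\{V(z):\operatorname{dist}(z,\{\alpha,\beta\})\le t\}$. The upper bound requires numbers $\delta_\varepsilon\in(0,\varepsilon]$ such that
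$$\varepsilon^{2k-3}\int_{\delta_\varepsilon}^1t^{2\gamma-2}dt\to0,\qquad \lambda_\varepsilon V^*\big(\delta_\varepsilon^{k-1+\gamma}/\varepsilon\big)\to0.\tag{R}$$
**Condition (R) is automatic if $\gamma>1/2$**, since $\delta_\varepsilon$ can then be taken arbitrarily small. It also holds if $\Lambda<\infty$, with $\delta_\varepsilon=\varepsilon$.

**Theorem 1.2 (All orders and regimes).**

*(i) **(Lower bound)** If $u_\varepsilon\to u$ and $Tu_\varepsilon\to v$ in measure, then $\liminf\mathcal F_\varepsilon(u_\varepsilon)\ge\mathcal F_0(u,v)$.*

*(ii) **(Upper bound)** Assume $\gamma>1/2$ or, more generally, (R). If $\mathcal F_0(u,v)<\infty$, there are $u_\varepsilon\in H^k(\Omega)$ such that $u_\varepsilon\to u$ in $L^2(\Omega)$, $Tu_\varepsilon\to v$ in measure, and $\mathcal F_\varepsilon(u_\varepsilon)\to\mathcal F_0(u,v)$. The traces can be made to converge in $L^2(\partial\Omega)$ if $v\in L^2(\partial\Omega)$.*

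*(iii) **(Supercritical scaling)** If $L=\infty$, then for every $\gamma\in(0,1)$ the functionals $\mathcal F_\varepsilon/L_\varepsilon$ $\Gamma$-converge to $c\,\mathcal T$ with respect to convergence of the traces, in measure or in $L^2(\partial\Omega)$.*

For power-law data, the restriction (R) is optimal.

**Theorem 1.3 (Critical regularity).** *Let $W$ be locally Lipschitz and $\{\alpha,\beta\}\ne\{a,b\}$. Suppose that $V$ is comparable to $\operatorname{dist}(\cdot,\{\alpha,\beta\})^p$ near its wells and that $\lambda_\varepsilon=\lambda_0\varepsilon^{-q}$, where $p,q,\lambda_0>0$. Then, for $\gamma\in(0,1)$, the functionals $\mathcal F_\varepsilon$ $\Gamma$-converge to $\mathcal F_0$ on every bounded $C^{k-1,\gamma}$ domain if and only if*
$$\gamma>\gamma_*:=\frac12-\frac{(2k-1)(2k-3)\,p}{2\big((2k-1)p+2q\big)}.$$

For $k=2$ in the critical regime $q=3/2$, this gives $\gamma_*=1/(2p+2)$, which is $1/6$ for quadratic wells. For every $k$ we have $\gamma_*\to1/2$ as $q/p\to\infty$, so the exponent $1/2$ in Theorem 1.2 cannot be lowered. We do not identify the limit on the domains where the formula fails.

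The failure occurs because the optimal wall profile has nonzero slope at the wall, and a rough wall penalizes that slope. The same mechanism underlies the Babuška-type instabilities of hinged plates and polyharmonic operators [3, 8].

The proof of Theorem 1.2 addresses the two obstacles identified in [10], the lifting constant and the lack of truncation arguments. Section 2 computes the lifting constant by the classical Fourier method; see [7] for related sharp trace inequalities. Section 3 replaces truncation by cut-offs at two different scales. Section 4 studies a problem on an interval and a problem in a planar strip. In the latter we pass to traces only after blowing up, so the nonlocal seminorm never has to be localized. Theorems 1.1 and 1.2 are proved in Section 5, and Theorem 1.3 in Section 6.

Theorem 1.2 and Proposition 2.6 below give the following.

**Corollary 1.4.** *The conjecture of [10] is true. For $k=2$, $\Omega$ of class $C^2$ and $\varepsilon\lambda_\varepsilon^{2/3}\to L\in(0,\infty)$, the $\Gamma$-limit in $L^2(\Omega)\times L^2(\partial\Omega)$ is*
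$$m\operatorname{Per}_\Omega(\{u=a\})+\sum_{z=a,b}\sum_{\xi=\alpha,\beta}\sigma(z,\xi)\,\mathcal H^{N-1}(\{Tu=z,\ v=\xi\})+cL\operatorname{Per}_{\partial\Omega}(\{v=\alpha\})$$
*on $BV(\Omega;\{a,b\})\times BV(\partial\Omega;\{\alpha,\beta\})$, and $\infty$ elsewhere. The lifting constant does not depend on the trace and equals $3/(4\pi)$.*

Since the traces do not decay, liftings are understood to be locally $H^2$ with square-integrable Hessian.

## 2. Preliminaries

We write $\mathcal P$ for the polynomials of degree at most $k-1$ in the relevant variables, $|P|$ for the largest modulus of a coefficient of $P$, and $Su$ for the jump set of $u$.

### 2.1. Slicing

A superscript $y$ denotes restriction to the line $y+\mathbb Re$, where $e$ is a unit vector and $y\in e^\perp$.

**Proposition 2.1** ([1, Theorem 6.6]). *Let $(w_n)$ be equi-integrable on an open cube $Q$. Suppose that for each coordinate direction and each $\delta>0$ there is a sequence $(\tilde w_n)$ with $\sup_n\|w_n-\tilde w_n\|_{L^1}\le\delta$ such that $(\tilde w_n^y)_n$ is precompact in $L^1$ for a.e. $y$. Then $(w_n)$ is precompact in $L^1(Q)$.*

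**Lemma 2.2.** *Let $\mu$ be a finite Radon measure and $\chi$ a measurable characteristic function on an open set $A$. Suppose that $\mu(\overline B)\ge\int|D\chi^y|(B^y)\,dy$ for all balls $B\Subset A$ and all directions. Then $\chi\in BV_{\rm loc}(A)$ and $\mu\ge|D\chi|$.*

*Proof.* The integral is the variation of $\chi$ in $B$ in the direction $e$ [2, Section 3.11]. Hence $\chi\in BV_{\rm loc}(A)$ and $\mu(\overline B)\ge|D\chi(B)|$. Now apply the Besicovitch differentiation theorem. ∎

### 2.2. Functions of bounded variation on the boundary

For a graph $x_N=\varphi(x')$ put
$$\mathcal C(A,\ell):=\{x'\in A,\ 0<x_N-\varphi(x')<\ell\}.$$
For $0<\eta\le1$, an *$\eta$-chart* consists of orthonormal coordinates, an open cube $Q\subset\mathbb R^{N-1}$, a number $\ell>0$ and a function $\varphi\in C^{k-1,\gamma}(\overline Q)$ with $|\nabla\varphi|\le\eta$, such that the graph lies in $\partial\Omega$ and $\mathcal C(Q,\ell)\subset\Omega$. For each $\eta$, finitely many such graphs cover $\partial\Omega$. The space $BV(\partial\Omega)$ is defined through charts, and $\mathcal T(v)=\mathcal H^{N-2}(Sv)$ for $v\in BV(\partial\Omega;\{\alpha,\beta\})$.

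We use two standard approximations.

* If $u\in BV(\Omega;\{a,b\})$, there are $\phi_j\in C^\infty(\mathbb R^N;[0,1])$ with $\phi_j\to1_{\{u=b\}}$ in $L^1(\Omega)$ and $\int_\Omega|\nabla\phi_j|\to\operatorname{Per}_\Omega(\{u=a\})$. The traces then converge in $L^1(\partial\Omega)$ [2, Proposition 3.21 and Theorem 3.88].
* If $v:\partial\Omega\to\{\alpha,\beta\}$ is measurable, there are $\psi_j\in C^1(\partial\Omega;(0,1))$ with $\psi_j\to1_{\{v=\beta\}}$ in $L^1$ and $\limsup\int_{\partial\Omega}|\nabla_{\partial\Omega}\psi_j|\le\mathcal T(v)$.

For the second, mollify in $\eta$-charts and patch with a partition of unity. The gradients of the partition sum to zero, so in the limit one loses at most a factor $1+\eta$. Then let $\eta\to0$.

### 2.3. Polynomial approximation

For a continuous function $g$ on a compact interval $J$, let $\operatorname{osc}(g;J):=\inf_{P\in\mathcal P}\|g-P\|_{L^\infty(J)}$.

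**Lemma 2.3.** *Let $\Psi$ be $W$ or $V$.*

*(a) There are $\theta_0,C>0$ such that $\int_J\Psi(g)\le\theta_0|J|$ implies $\|g\|_{L^\infty(J)}\le C(1+\operatorname{osc}(g;J))$.*

*(b) For each $\eta>0$ there is $\theta>0$ such that, if $|J|=1$ and $\operatorname{osc}(g;J)^2+\int_J\Psi(g)\le\theta$, then $\|g-z\|_{L^\infty(J)}\le\eta$ for a zero $z$ of $\Psi$.*

*Proof.* Choose $K$ and $\theta_0$ with $\Psi\ge2\theta_0$ outside $[-K,K]$. In (a), the set $\{|g|\le K\}$ has measure at least $|J|/2$, so it contains $k$ points at mutual distance at least $|J|/(4k)$. Lagrange interpolation at these points bounds the polynomial of best approximation, which proves (a).

If (b) failed along a sequence with $\theta\to0$, then by (a) a subsequence would converge uniformly to a polynomial $P$ with $\Psi(P)\equiv0$. Such a $P$ is a constant zero of $\Psi$, a contradiction. ∎

**Lemma 2.4.** *Let $\varphi$ be 1-Lipschitz on an interval $J$, let $D_J:=\mathcal C(J,|J|)\subset\mathbb R^2$, and let $u\in H^k(D_J)$. Define $P_J\in\mathcal P$ by $\int_{D_J}D^j(u-P_J)=0$ for $0\le j<k$. Then*
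$$\|u-P_J\|_{L^\infty(D_J)}\le C|J|^{k-1}\|D^ku\|_{L^2(D_J)}.\tag{2.1}$$
*If $D_J$ lies in a fixed bounded set, then also*
$$|P_J|\le C|J|^{-2}\sum_{j<k}\int_{D_J}|D^ju|.\tag{2.2}$$

*Proof.* After scaling, the sets $D_J$ are uniformly bi-Lipschitz images of a square, so the first-order Poincaré and Sobolev inequalities hold with uniform constants. Iterating them, and using $H^2\subset W^{1,4}\subset C^{0,1/2}$, gives (2.1). The equations for the coefficients of $P_J$ form a triangular system with bounded entries and fixed nonzero diagonal, which gives (2.2). ∎

### 2.4. The sharp lifting inequality

Let $\mathcal D$ be the space of functions $U$ on $\mathbb R^2_+$ that belong to $H^k(B_R\cap\mathbb R^2_+)$ for all $R$ and satisfy $D^kU\in L^2(\mathbb R^2_+)$. Fix $\chi\in C_c^\infty(B_2;[0,1])$ equal to $1$ on $B_1$, and put $\chi_R:=\chi(\cdot/R)$.

**Lemma 2.5.** *For $Z\in\mathcal D$ there are $P_R\in\mathcal P$ such that $Z_R:=\chi_R(Z-P_R)$ satisfies $D^kZ_R\to D^kZ$ in $L^2$ as $R\to\infty$. If $Z(\cdot,0)$ is bounded, one can take $P_R(\cdot,0)=0$.*

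*Proof.* Let $A_R:=(B_{2R}\setminus B_R)\cap\mathbb R^2_+$. The Poincaré and Sobolev inequalities give $P_R\in\mathcal P$ with
$$\sum_{j\le k}R^{j-k}\|D^j(Z-P_R)\|_{L^2(A_R)}+R^{1-k}\|Z-P_R\|_{L^\infty(A_R)}\le C\|D^kZ\|_{L^2(A_R)}\to0.$$
The first claim follows from Leibniz' rule.

If the trace is bounded, put $\tilde P_R(x,y):=P_R(x,0)$. Since $k\ge2$, we have $R^{1-k}\sup_{R<x<2R}|P_R(x,0)|\to0$. By equivalence of norms on $\mathcal P$, it follows that $R^{j-k}\|D^j\tilde P_R\|_{L^2(A_R)}\to0$ for all $j\le k$. We may therefore replace $P_R$ by $P_R-\tilde P_R$. ∎

**Proposition 2.6.** *If $U\in\mathcal D$ has trace $g$, then*
$$\int_{\mathbb R^2_+}|D^kU|^2\ge\zeta_k|g|_*^2.$$
*Every $g\in H^{k-1/2}_{\rm loc}(\mathbb R)$ with $|g|_*<\infty$ is the trace of some $U\in\mathcal D$ for which equality holds.*

*Proof.* **Step 1.** For $f\in H^k((0,\infty);\mathbb C)$ let $\mathcal Q(f):=\sum_{j=0}^k\binom kj\|f^{(j)}\|_{L^2}^2$, and put
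$$A_j:=\|(1-\partial)^j(1+\partial)^{k-j}f\|_{L^2}^2,\qquad b_j:=\big((1-\partial)^j(1+\partial)^{k-1-j}f\big)(0).$$
Iterating the identity $\|w\|^2+\|w'\|^2=\frac12(\|w-w'\|^2+\|w+w'\|^2)$ gives $\mathcal Q(f)=2^{-k}\sum_j\binom kjA_j$. The identity $\|w-w'\|^2-\|w+w'\|^2=2|w(0)|^2$ gives $A_{j+1}=A_j+2|b_j|^2$. Combining these facts, and using the binomial theorem for the second formula, we get
$$\mathcal Q(f)=A_0+2^{1-k}\sum_{j=0}^{k-1}S_j|b_j|^2,\qquad 2^{k-1}f(0)=\sum_{j=0}^{k-1}\binom{k-1}jb_j.$$
By the Cauchy–Schwarz inequality,
$$\mathcal Q(f)\ge2\pi\zeta_k|f(0)|^2.\tag{2.3}$$

The polynomials $(1-t)^j(1+t)^{k-1-j}$ form a basis of $\mathcal P$, so the $b_j$ parametrize the Cauchy data of $f$ at $0$. All solutions of $(1+\partial)^kf=0$ decay exponentially. Hence there is a real $f_*$ with $f_*(0)=1$, $A_0=0$ and $b_j$ proportional to $\binom{k-1}j/S_j$. It gives equality in (2.3).

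**Step 2.** Write $\hat g(\omega)=\int ge^{-ix\omega}dx$. For $U\in H^k(\mathbb R^2_+)$, Plancherel's theorem gives
$$\int|D^kU|^2=\frac1{2\pi}\int|\omega|^{2k-1}\mathcal Q\big(\hat U(\omega,\cdot/|\omega|)\big)d\omega,\qquad|g|_*^2=\int|\omega|^{2k-1}|\hat g|^2d\omega.$$
The inequality for such $U$ follows from (2.3). For $U\in\mathcal D$, apply it to the functions $U_R$ of Lemma 2.5. On $(-R,R)$, the $(k-1)$-st derivative of the trace of $U_R$ differs from $g^{(k-1)}$ by a constant. Restrict the double integral to $(-R,R)^2$ and let $R\to\infty$.

**Step 3.** Suppose $|g|_*<\infty$ and put $h:=g^{(k-1)}$. Then $h$ is tempered. Plancherel's theorem for the differences $h(\cdot+t)-h$ shows that $\hat h$ is a function on $\mathbb R\setminus\{0\}$, with $\int|\omega||\hat h|^2=|g|_*^2$. Define $U_j\in H^k(\mathbb R^2_+)$ by
$$\hat U_j(\omega,y):=1_{\{1/j<|\omega|<j\}}(i\omega)^{1-k}\hat h(\omega)f_*(|\omega|y).$$
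Then $D^kU_j$ is Cauchy in $L^2$, $\int|D^kU_j|^2\to\zeta_k|g|_*^2$, and $|U_j(\cdot,0)-g|_*\to0$. After subtracting elements of $\mathcal P$, the $U_j$ converge in $H^k$ on bounded sets to some $U\in\mathcal D$ with $|U(\cdot,0)-g|_*=0$. Thus $U(\cdot,0)-g\in\mathcal P$, and subtracting this polynomial from $U$ finishes the proof. ∎

## 3. Characterization of constants

By Proposition 2.6, $c$ is the infimum of
$$\mathcal J(U):=\int_{\mathbb R^2_+}|D^kU|^2+\int_{\mathbb R}V(U(\cdot,0))$$
over all $U\in\mathcal D$ whose trace tends to $\alpha$ at $-\infty$ and to $\beta$ at $+\infty$.

**Lemma 3.1.**

*(a) For each $M$ there are $R_M\ge1$ and $C_M$ such that $E(f;(0,R_M))\le M$ implies $\|f\|_{H^k(0,1)}\le C_M$.*

*(b) The function $\sigma(z,\cdot)$ is continuous, and locally Lipschitz if $W$ is.*

*(c) If $\mathcal J(U)<\infty$, then $\operatorname{dist}(U(x,0),\{\alpha,\beta\})\to0$ as $|x|\to\infty$.*

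*(d) The constants $m$ and $c$ belong to $(0,\infty)$.*

*Proof.* For (a), take $R_M=\max\{1,M/\theta_0\}$. Taylor's formula bounds $\operatorname{osc}(f;[0,R_M])$, so Lemma 2.3(a) bounds $f$ uniformly. The intermediate derivatives are bounded by interpolation.

For (b), note that $\sigma(z,\cdot)$ is locally bounded. By (a), almost optimal profiles $f$ are bounded in $H^k(0,1)$, locally uniformly in $\xi$. Let $\vartheta$ be a cut-off with $\vartheta(0)=1$, supported in $[0,1)$. Testing $\sigma(z,\xi')$ with $f+(\xi'-\xi)\vartheta$ gives both assertions.

Part (c) follows from (2.1) and Lemma 2.3(b).

For (d), an admissible profile takes the value halfway between the wells at some point. By Lemma 2.3(b), together with (2.1) in the case of $c$, its energy near that point is bounded below by a positive constant. Smooth profiles that are constant near $\pm\infty$ have finite energy. ∎

Fix a smooth $H$ with $H=\alpha$ on $(-\infty,-1]$ and $H=\beta$ on $[1,\infty)$. For $Y>-2$ put $U_0(X,Y):=H(X/(Y+2))$. For $j\ge1$, the derivative $D^jU_0$ is supported in $\{|X|\le Y+2\}$ and bounded by $C_j(Y+2)^{-j}$. Since $k\ge2$, we have $U_0\in\mathcal D$.

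**Proposition 3.2.** $c=\inf\{\mathcal J(U_0+Z):Z\in C_c^\infty(\mathbb R^2)\}$.

*Proof.* We use the product estimate
$$|fg|_*\le C\big(|f|_*\|g\|_\infty+\|f\|_\infty|g|_*\big),\qquad f,g\in H^{k-1/2}(\mathbb R).\tag{3.1}$$
It follows by scaling from the same estimate for the full $H^{k-1/2}$ norm [4, Corollary 2.86].

Let $U$ be admissible with $\mathcal J(U)<\infty$. The trace $z$ of $Z:=U-U_0$ is continuous and tends to $0$ at infinity. Take $Z_R$ from Lemma 2.5, with trace $z_R=\chi_R(\cdot,0)z$. Then $\|z_{4R}-z_R\|_\infty\to0$, and $|z_{4R}-z_R|_*\to0$ by Proposition 2.6.

This cut-off need not control the potential, since $V$ is not assumed monotone near its wells. We therefore cut again, on intervals of unit length. Let $\theta$ be smooth, with values in $[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $R\ge1$ put $\theta_R(x):=\theta(|x|-3R)$. Then
$$\theta_Rz=z_R+\tilde z_R,\qquad \tilde z_R:=\theta_R(z_{4R}-z_R).$$
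The function $\theta_R^{(k-1)}$ is a sum of translates of two fixed test functions, so $|\theta_R|_*$ is bounded. By (3.1), $|\tilde z_R|_*\to0$.

By Proposition 2.6 and Lemma 2.5, $\tilde z_R$ is the trace of some $\tilde Z_R\in H^k(\mathbb R^2_+)$ with bounded support and $\|D^k\tilde Z_R\|_{L^2}\to0$. Hence $D^k(U_0+Z_R+\tilde Z_R)\to D^kU$ in $L^2$. The trace of $U_0+Z_R+\tilde Z_R$ equals that of $U$ for $|x|\le3R$ and lies in the wells for $|x|\ge3R+1$. On the two remaining unit intervals it tends uniformly to the wells. Therefore
$$\limsup_{R\to\infty}\mathcal J(U_0+Z_R+\tilde Z_R)\le\mathcal J(U).$$

Finally, approximate $Z_R+\tilde Z_R$ in $H^k(\mathbb R^2_+)$, and hence uniformly, by functions in $C_c^\infty(\mathbb R^2)$ with uniformly bounded supports. ∎

**Remark.** For $k=2$, a dilation shows that the infimum defining $c$ is proportional to the cube root of the coefficient of the seminorm. By Proposition 3.2 it may be taken over profiles that are constant near $\pm\infty$. The constants $\underline c$ and $\overline c$ of [10], defined with coefficients $1/8$ and $7/16$, therefore satisfy
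$$\underline c\le(\pi/6)^{1/3}c<c<(7\pi/12)^{1/3}c=\overline c.$$

## 4. Two auxiliary problems

### 4.1. Compactness and lower bound on an interval

For $u\in H^k(I)$ let $F_\varepsilon(u;I):=\int_Ie_\varepsilon(u)$. As in [9, 6], we cut a sequence where it is almost at rest in a well.

**Proposition 4.1.** *Let $I=(0,\ell)$, $\varepsilon_n\to0$ and $\sup_nF_{\varepsilon_n}(u_n;I)<\infty$. Then $(u_n)$ is precompact in measure. If $u_n\to u$ in measure, then $u\in BV(I;\{a,b\})$ and*
$$\liminf F_{\varepsilon_n}(u_n;I)\ge m\,\#Su.$$
*If moreover $0\le t_n\to0$ and $u_n(t_n)\to\xi\in\mathbb R$, then*
$$\liminf F_{\varepsilon_n}(u_n;(t_n,\ell))\ge\sigma(u(0+),\xi).\tag{4.1}$$

*Proof.* Put $g_n(t):=u_n(\varepsilon_nt)$ and fix $0<\eta<(b-a)/2$. Call an interval $J=[j,j+1]\subset\overline I/\varepsilon_n$, $j\in\mathbb Z$, *good* if
$$\|g_n-z\|_{L^\infty(J)}+\|g_n^{(k)}\|_{L^2(J)}\le\eta\quad\text{for some }z\in\{a,b\}.$$
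By Taylor's formula and Lemma 2.3(b), the number of intervals that are not good is bounded independently of $n$. Adjacent good intervals have the same well.

Thus, outside a set of measure $O(\varepsilon_n)$, the well nearest to $u_n$ is given by a step function with a bounded number of jumps. Since $\operatorname{dist}(u_n,\{a,b\})\to0$ in measure, this proves precompactness and shows that limits belong to $BV(I;\{a,b\})$.

On a good interval, a cut-off joins $g_n$ to the constant $z$ at a cost of at most
$$r(\eta):=C\eta^2+\max\{W(y):\operatorname{dist}(y,\{a,b\})\le\eta\}.$$
If $u=z$ on an open interval $I'$, then for large $n$ the interval $I'/\varepsilon_n$ contains a good interval with well $z$. Cutting on both sides of each jump of $u$ produces competitors for $m$, so
$$\liminf F_{\varepsilon_n}(u_n;I)\ge(m-2r(\eta))\#Su.$$
Cutting once, before the first jump, gives
$$F_{\varepsilon_n}(u_n;(t_n,\ell))\ge\sigma(u(0+),u_n(t_n))-r(\eta)$$
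for large $n$. Use Lemma 3.1(b) and let $\eta\to0$. ∎

### 4.2. Compactness and lower bound in a planar strip

Let $I$ be a bounded open interval, let $\varphi\in C^{k-1,\gamma}(\overline I)$ with $|\varphi'|\le1$, and let $D:=\mathcal C(I,\ell)$. For $u\in H^k(D)$ put
$$G_\rho(u):=\rho^{2k-2}\int_D|D^ku|^2+\frac1\rho\int_IV\big(u(x,\varphi(x))\big)\sqrt{1+\varphi'^2}\,dx.$$

**Proposition 4.2.** *Let $\rho_n\to0$ and suppose that $G_{\rho_n}(u_n)+\rho_n^{2k-2}\|u_n\|_{H^k(D)}^2$ is bounded. Then the traces $v_n(x):=u_n(x,\varphi(x))$ are precompact in measure. If $v_n\to v$ in measure, then $v\in BV(I;\{\alpha,\beta\})$ and*
$$\liminf G_{\rho_n}(u_n)\ge c\,\#Sv.$$

*Proof.* **Step 1: polynomials along the curve.** Divide $I$ into consecutive intervals $J$ of length $\rho_n$, discarding a shorter remainder. Let $P_J$ be the polynomial of Lemma 2.4 for $u_n$. By (2.2), Hölder's inequality and the embedding $H^1(D)\subset L^{4/\gamma}(D)$,
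$$|P_J|\le C\rho_n^{-\gamma/2}\|u_n\|_{H^k(D)}\le C\rho_n^{1-k-\gamma/2}.$$
The function $x\mapsto P_J(x,\varphi(x))$ has $C^{k-1,\gamma}$ norm at most $C|P_J|$. Its Taylor polynomial $\Pi_J\in\mathcal P$ at the center $x_J$ of $J$ therefore satisfies
$$|P_J(x,\varphi(x))-\Pi_J(x)|\le C_R\rho_n^{\gamma/2}\qquad\text{for }x\in I,\ |x-x_J|\le R\rho_n.\tag{4.2}$$
Together with (2.1), this yields
$$\operatorname{osc}(v_n;J)^2\le C\rho_n^{2k-2}\int_{D_J}|D^ku_n|^2+C\rho_n^\gamma.\tag{4.3}$$

**Step 2: compactness.** Let $\eta:=(\beta-\alpha)/4$. Call $J$ *good* if $v_n$ stays within $\eta$ of one well on $J$, and *bad* otherwise. By (4.3) and Lemma 2.3(b), for large $n$ each bad interval carries a fixed positive amount of energy in $\overline{D_J}$. The number of bad intervals is therefore bounded. Precompactness and the $BV$ property follow as in Proposition 4.1.

**Step 3: locating a transition.** We argue as in concentration-compactness [12]. Pass to a subsequence that realizes the lower limit and along which:

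* the number of bad intervals is constant and their centers converge;
* the distances between these centers, divided by $\rho_n$, converge in $[0,\infty]$.

Group the bad intervals into clusters, two of them being in the same cluster when this last limit is finite.

Enclose the jumps of $v$ in disjoint intervals $(x^-,x^+)\Subset I$, one jump in each, whose endpoints are neither jumps nor limits of bad intervals. Near $x^\pm$ all intervals are eventually good, with well $v(x^\pm)$. The well is constant between consecutive clusters, so it changes across some cluster in $(x^-,x^+)$.

Let $J_n$ be an interval of that cluster, with center $x_n$, and put $g_n(X):=v_n(x_n+\rho_nX)$. Up to a subsequence and a reflection, there is $R_0$ such that, for every $R>R_0$ and all large $n$,
$$|g_n-\alpha|\le\eta\ \text{ on }[-R,-R_0],\qquad|g_n-\beta|\le\eta\ \text{ on }[R_0,R].\tag{4.4}$$

**Step 4: blow-up.** The functions $\varphi_n(X):=(\varphi(x_n+\rho_nX)-\varphi(x_n))/\rho_n$ converge in $C^1_{\rm loc}$ to a linear function $\tau X$. Put
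$$w_n(X,Y):=(u_n-P_{J_n})(x_n+\rho_nX,\ \varphi(x_n)+\rho_nY).$$
By the normalization of $P_{J_n}$ and Poincaré's inequality, $w_n$ is bounded in $H^k$ and in $C^{0,1/2}$ on each set $\{|X|<R,\ 0<Y-\varphi_n(X)<2R\}$.

A subsequence therefore converges weakly in $H^k_{\rm loc}$ on the half-plane $\mathbb H:=\{Y>\tau X\}$ to a function $w$ that is $H^k$ on bounded subsets of $\mathbb H$. By the Hölder bound, $w_n(X,\varphi_n(X))\to w(X,\tau X)$ locally uniformly.

By (4.2), there are $\Pi_n\in\mathcal P$ such that
$$g_n(X)=w_n(X,\varphi_n(X))+\Pi_n(X)+o(1)$$
locally uniformly. In particular $\operatorname{osc}(g_n;[-R,R])$ is bounded. Since $\int V(g_n)$ is bounded, Lemma 2.3(a) with $R$ large shows that $g_n$ is locally bounded. Hence $\Pi_n\to\Pi\in\mathcal P$ along a subsequence, and $g_n$ converges locally uniformly to the trace of $U(X,Y):=w(X,Y)+\Pi(X)$.

By lower semicontinuity and Fatou's lemma, the lower limit of the energy above $(x^-,x^+)$ is at least
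$$\int_{\mathbb H}|D^kU|^2+\int_{\partial\mathbb H}V(U)\,d\mathcal H^1.$$
By (4.4) and Lemma 3.1(c), a rotation of $U$ is admissible for $c$. So this quantity is at least $c$, and we conclude by summing over the jumps. ∎

## 5. The $N$-dimensional case

### 5.1. Compactness

**Lemma 5.1.** *Let $w_n\in H^k(\Omega)$ with $D^kw_n$ bounded in $L^2$. If $w_n\to0$ in measure, then $(w_n)$ is bounded in $H^k(\Omega)$. If $Tw_n\to0$ in measure, the same holds after subtracting elements of $\mathcal P$ that vanish on $\partial\Omega$.*

*Proof.* By Poincaré's inequality, $w_n-P_n$ is bounded in $H^k$ for some $P_n\in\mathcal P$. In the first case, if $|P_n|\to\infty$ along a subsequence, then $P_n/|P_n|\to0$ in measure, which is impossible.

In the second case, subtract polynomials vanishing on $\partial\Omega$ so that $P_n$ lies in a fixed complement of the space of such polynomials. If $|P_n|\to\infty$, a limit of $P_n/|P_n|$ is a nonzero element of this complement that vanishes on $\partial\Omega$. This is again impossible. ∎

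Since $\varepsilon^{2k-1}=L_\varepsilon\rho_\varepsilon^{2k-2}$, we have
$$\mathcal F_\varepsilon\ge L_\varepsilon\mathcal G_{\rho_\varepsilon},\qquad\mathcal G_\rho(u):=\rho^{2k-2}\int_\Omega|D^ku|^2+\frac1\rho\int_{\partial\Omega}V(Tu).\tag{5.1}$$
If $L>0$, then $\rho_\varepsilon\to0$.

Suppose that $\rho_n\to0$ and $\mathcal G_{\rho_n}(u_n)$ is bounded. Lemma 5.1, applied to $\rho_n^{k-1}u_n$, gives functions $\tilde u_n$ with the same trace and the same $k$-th derivatives as $u_n$, and with $\rho_n^{k-1}\|\tilde u_n\|_{H^k}\le C$.

In a chart, slice $\mathcal C(Q,\ell)$ by the planes parallel to $e_N$ and to a horizontal direction $e$, and denote the slices by $\tilde u_n^y$. For a.e. $y$ they are $H^k$ functions whose traces are the slices of $Tu_n$. By Fubini's theorem,
$$\int G_{\rho_n}(\tilde u_n^y)\,dy\le\mathcal G_{\rho_n}(u_n),\qquad\int\rho_n^{2k-2}\|\tilde u_n^y\|_{H^k}^2\,dy\le C.\tag{5.2}$$
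The first inequality also holds for the energies restricted to subcylinders. When $N=2$ there is just one slice.

*Proof of Theorem 1.1.* In a chart, apply Proposition 2.1 to $\arctan Tu_n$. On the slices where either integrand in (5.2) exceeds $K$, replace the function by $\arctan\alpha$. This changes it by at most $C/K$ in $L^1$, and the resulting slices are precompact by Proposition 4.2. Since $\operatorname{dist}(Tu_n,\{\alpha,\beta\})\to0$ in measure, the traces are precompact in measure and their limits take values in $\{\alpha,\beta\}$.

The same argument on cubes in $\Omega$, with Proposition 4.1, applies to $u_n$. The limits are $BV$ by Proposition 5.2 below. Under quadratic growth, the convergences $\int W(u_n)\to0$ and $\int V(Tu_n)\to0$ make the squares equi-integrable, and Vitali's theorem gives convergence in $L^2$. ∎

### 5.2. Lower bound

**Proposition 5.2.**

*(a) Suppose that $\varepsilon_n\to0$, that $u_n\to u$ in measure, and that the measures $e_{\varepsilon_n}(u_n)\,dx$ converge weakly\* on $\overline\Omega$ to a finite measure $\mu$. Then $u\in BV(\Omega;\{a,b\})$ and $\mu\ge m\mathcal H^{N-1}\llcorner Su$. If also $Tu_n\to v$ in measure, then $\mu\ge\sigma(Tu,v)\mathcal H^{N-1}\llcorner\partial\Omega$.*

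*(b) Suppose that $\rho_n\to0$, that $Tu_n\to v$ in measure, and that the energy measures of $\mathcal G_{\rho_n}(u_n)$ converge weakly\* to a finite measure $\tilde\mu$. Then $v\in BV(\partial\Omega;\{\alpha,\beta\})$ and $\tilde\mu\ge c\,\mathcal H^{N-2}\llcorner Sv$.*

*Proof.* We may assume convergence almost everywhere. On each slice, the results of Section 4 are applied along a subsequence realizing the lower limit in question, whenever that limit is finite.

(a) Since $|\partial_e^ku_n|\le|D^ku_n|$, Fatou's lemma and Proposition 4.1 verify the hypothesis of Lemma 2.2 for $\mu/m$ and $\chi=1_{\{u=a\}}$. This proves the first assertion.

In an $\eta$-chart, on almost every vertical line the one-sided limit of $u$ at the graph is $Tu$ [2, Section 3.11]. By (4.1),
$$\mu\big(\overline{\mathcal C(B,\ell')}\big)\ge\int_B\sigma(Tu,v)\,dx'$$
for all balls $B\Subset Q$ and all $\ell'<\ell$. Letting $\ell'\to0$ and differentiating gives $\mu\ge(1+\eta)^{-1}\sigma(Tu,v)\mathcal H^{N-1}$ on the graph. Since $\eta$ is arbitrary, the second assertion follows.

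(b) Slice $\mathcal C(B,\ell')$ as in (5.2), and let $\chi:=1_{\{v=\alpha\}}$, viewed as a function on $Q$. For each $\theta>0$ and a.e. $y$, Proposition 4.2 gives
$$\liminf_n\Big(G_{\rho_n}(\tilde u_n^y)+\theta\rho_n^{2k-2}\|\tilde u_n^y\|_{H^k}^2\Big)\ge c\,|D\chi^y|(B^y).$$
Integrate in $y$, use Fatou's lemma and (5.2), and let $\theta\to0$ and then $\ell'\to0$. By Lemma 2.2, the projection onto $Q$ of the restriction of $\tilde\mu$ to the graph dominates $c|D\chi|$. Hence $\tilde\mu\ge c(1+\eta)^{2-N}\mathcal H^{N-2}\llcorner Sv$ on the graph. Let $\eta\to0$. ∎

*Proof of Theorem 1.2(i).* Take a sequence that realizes a finite lower limit and along which the energy measures converge. Proposition 5.2(a), together with Fatou's lemma on $\partial\Omega$, accounts for the first three terms of $\mathcal F_0$. This settles the case $L=0$.

If $0<L<\infty$, then $V(v)=0$ a.e., and the limit of the total energy measures dominates both $\mu$ and $L\tilde\mu$. The three lower bounds in Proposition 5.2 are mutually singular measures, so they add.

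If $L=\infty$, then (5.1) gives $\tilde\mu=0$. Hence $\mathcal T(v)=0$ and the last term of $\mathcal F_0$ vanishes. ∎

The lower bound in Theorem 1.2(iii) follows from (5.1) and Proposition 5.2(b).

### 5.3. Upper bound

Let $r(x):=\operatorname{dist}(x,\partial\Omega)$ and let $\mathbf n$ be the inner unit normal.

**Lemma 5.3.** *Let $0<\eta\le1/4$. There is $d\in C_c^{k-1,\gamma}(\mathbb R^N)$ with $d=0$ and $|\nabla d-\mathbf n|\le\eta$ on $\partial\Omega$. There are also smooth functions $d_\delta$, $0<\delta<1$, such that on $\overline\Omega$*
$$\|d_\delta\|_{C^{k-1}}\le C,\qquad|D^kd_\delta|\le C(r+\delta)^{\gamma-1},$$
$$|D^i(d_\delta-d)|\le C(r+\delta)^{k-1+\gamma-i}\quad(i=0,1),$$
*with $C$ independent of $\delta$.*

*Proof.* Patch the local functions $x_N-\varphi(x')$ with a smooth partition of unity. On $\partial\Omega$, the gradient of the result is a positive continuous multiple of $\mathbf n$. Multiplying by a smooth approximation of the reciprocal of this multiple gives $d$.

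Let $d^j$ be the convolution of $d$, at scale $2^{-j}$, with a test function of integral one whose moments of orders $1,\dots,k-1$ vanish. By Taylor's formula,
$$|D^i(d^j-d^{j-1})|\le C2^{-j(k-1+\gamma-i)},\qquad 0\le i\le k.$$
Choose cut-offs $\chi_j$ equal to $1$ on $\{r\le2^{-j}\}$, supported in $\{r\le2^{1-j}\}$, with $|D^i\chi_j|\le C2^{ij}$. The products $\chi_j(d^j-d^{j-1})$ satisfy the same bounds. Put
$$d_\delta:=d^0+\sum_{j\ge1,\ 2^{-j}\ge\delta}\chi_j(d^j-d^{j-1}).$$
At a given point, this sum involves only scales $2^{-j}\ge\max\{r/2,\delta\}$, while $d-d_\delta$ involves only scales $2^{-j}\le\max\{r,\delta\}$. Summing geometric series gives the estimates. ∎

In a thin collar $S\subset\Omega$ of the boundary we have $\frac23r\le d\le\frac32r$. For $g$ continuous, and $G$ bounded with bounded support, the coarea formula gives
$$\lim_{t\to0}\frac1t\int_Sg\,G(d/t)\,dx=\int_{\partial\Omega}\frac g{|\nabla d|}\,d\mathcal H^{N-1}\int_0^\infty G.\tag{5.3}$$
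Since $|\{r<t\}|\le Ct$, we also have $\int_\Omega G(r)\,dx\le C\int_0^\infty G$ for every nonincreasing $G\ge0$.

*Proof of Theorem 1.2(ii).* We may assume that $v$ takes values in a finite set $\Xi$. If $\Lambda=\infty$, this holds with $\Xi=\{\alpha,\beta\}$. If $\Lambda<\infty$, replace $v$ by $v1_{\{|v|\le j\}}$, approximate uniformly by simple functions, and use Lemma 3.1(b) and a diagonal argument.

Fix a small $\eta>0$. Constants $C$ and terms $o(1)$ may depend on $\eta$, whereas the constant in $O(\eta)$ does not.

We place the interfaces on level sets of smooth functions and average over the levels, as in the usual coarea argument. Thus the competitors depend on parameters $s,t\in(0,1)$, and $\langle\cdot\rangle$ denotes integration over them.

Choose smooth profiles $f$ and $f_{z\xi}$ on $\mathbb R$ that are optimal up to $\eta$ for $m$ and for $\sigma(z,\xi)$, where $z\in\{a,b\}$ and $\xi\in\Xi$. By Proposition 3.2, choose $U=U_0+Z$ with $Z\in C_c^\infty(\mathbb R^2)$ and $\mathcal J(U)\le c+\eta$. Take $R\ge1$ so large that $f'$ is supported in $[-R,R]$, $f_{z\xi}=z$ on $[R,\infty)$, and $Z$ is supported in $B_R$.

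Let $\delta:=\delta_\varepsilon/K$, where $K\ge1$ will be fixed below. The first condition in (R) remains true for $\delta$. Put
$$S_\varepsilon:=\{x\in\Omega:r<3R\varepsilon\},\qquad B_\varepsilon:=\varepsilon^{k-1}(r+\delta)^{\gamma-1}.$$
Then
$$|S_\varepsilon|\le C\varepsilon,\qquad\frac1\varepsilon\int_{S_\varepsilon}B_\varepsilon^2\to0.\tag{5.4}$$

**Step 1: constant boundary values.** Let $w^{z\xi}:=f_{z\xi}(d_\delta/\varepsilon)$ in $S_\varepsilon$ and $w^{z\xi}:=z$ elsewhere. For small $\varepsilon$ this function is smooth and equals $z$ where $r\ge2R\varepsilon$.

Choose $\phi\in C^\infty(\mathbb R^N;[0,1])$ with
$$\int_\Omega|\phi-1_{\{u=b\}}|+\int_{\partial\Omega}|\phi-1_{\{Tu=b\}}|\le\eta,\qquad\int_\Omega|\nabla\phi|\le\operatorname{Per}_\Omega(\{u=a\})+\eta.$$
Define
$$h:=\sqrt{|\nabla\phi|^2+\eta^2},\qquad A_s:=\frac{\phi-s}{\varepsilon h},\qquad\vartheta:=\frac{f(A_s)-a}{b-a},\qquad u^\xi:=(1-\vartheta)w^{a\xi}+\vartheta w^{b\xi}.$$
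On $\{|A_s|\le R\}$ we have $\varepsilon|\nabla A_s|\le1+C\varepsilon$ and $\varepsilon|D^jA_s|\le C$ for $j\le k$. Together with Lemma 5.3, this gives on $\overline{S_\varepsilon}$
$$\varepsilon^j|D^ju^\xi|\le C\ \ (0\le j<k),\qquad\varepsilon^k|D^ku^\xi|\le C(1+B_\varepsilon),\qquad|u^\xi-\xi|\le C|d_\delta|/\varepsilon.\tag{5.5}$$
These constants do not depend on $K$, so we can fix $K$ such that
$$|u^\xi-\xi|\le\kappa\,\delta_\varepsilon^{k-1+\gamma}/\varepsilon\quad\text{on }\partial\Omega,\qquad\kappa:=\Big(1+\frac{2\|U-\alpha\|_\infty}{\beta-\alpha}\Big)^{-1}.\tag{5.6}$$

Outside $S_\varepsilon$ we have $u^\xi=f(A_s)$, and
$$\varepsilon e_\varepsilon(u^\xi)\le\big(|f^{(k)}|^2+W(f)\big)(A_s)+C\varepsilon1_{\{|A_s|\le R\}}.$$
Integrating first in $s$, with $|ds|=\varepsilon h\,|dA_s|$, we get
$$\limsup_{\varepsilon\to0}\Big\langle\int_{\Omega\setminus S_\varepsilon}e_\varepsilon(u^\xi)\Big\rangle\le(m+\eta)\int_\Omega h\le m\operatorname{Per}_\Omega(\{u=a\})+O(\eta).\tag{5.7}$$

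In $S_\varepsilon$, Lemma 5.3 gives, uniformly,
$$w^{z\xi}=f_{z\xi}(d/\varepsilon)+o(1),\qquad\varepsilon^k|D^kw^{z\xi}|\le(1+\eta)^k|f_{z\xi}^{(k)}(d/\varepsilon)|+o(1)+CB_\varepsilon.$$
The set $S_\varepsilon\cap\{|A_s|\le R\}$ has average measure at most $C\varepsilon^2$. By (5.4) and (5.5), its average energy tends to $0$.

At the other points of $S_\varepsilon$, the function $u^\xi$ locally equals $w^{b\xi}$ if $s<\phi(x)$, and $w^{a\xi}$ if $s>\phi(x)$. Averaging in $s$ thus produces weights at most $\phi$ and $1-\phi$. By (5.3) and (5.4), for every continuous $\chi$ with $0\le\chi\le1$ near $\partial\Omega$,
$$\limsup_{\varepsilon\to0}\Big\langle\int_{S_\varepsilon}\chi\,e_\varepsilon(u^\xi)\Big\rangle\le\int_{\partial\Omega}\chi\,\sigma(Tu,\xi)\,d\mathcal H^{N-1}+O(\eta).\tag{5.8}$$

**Step 2: the cases $\Lambda<\infty$ and $L=\infty$.** Choose disjoint compact sets $K_\xi\subset\{v=\xi\}$ that cover $\partial\Omega$ up to a set of measure at most $\eta'\le\eta$. If $L=\infty$, then $v$ is locally constant and we take $K_\xi=\{v=\xi\}$. Let $(\Theta_\xi)_{\xi\in\Xi}$ be a smooth partition of unity on $\mathbb R^N$ with $\Theta_\xi=1$ on an open neighborhood $O_\xi$ of $K_\xi$. Put
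$$u_\varepsilon:=\sum_{\xi\in\Xi}\Theta_\xi u^\xi.$$

The energy outside $S_\varepsilon$ is controlled by (5.7). The energy in $S_\varepsilon\cap O_\xi$ is controlled by (5.8) with $\chi=\Theta_\xi$. On the rest of $S_\varepsilon$, (5.5) gives $\varepsilon e_\varepsilon(u_\varepsilon)\le C(1+B_\varepsilon^2)+o(1)$, with $C$ independent of the partition. By (5.3) and (5.4), this part contributes at most $C\eta'+o(1)$. We choose $\eta'$ with $C\eta'\le\eta$.

The traces converge uniformly to $\sum_\xi\xi\Theta_\xi$. If $\Lambda<\infty$, the boundary term therefore tends to $\Lambda\int V(v)+O(\eta)$. If $L=\infty$, it tends to $0$ by (5.6) and (R). In both cases
$$\limsup_{\varepsilon\to0}\langle\mathcal F_\varepsilon(u_\varepsilon)\rangle\le\mathcal F_0(u,v)+O(\eta).\tag{5.9}$$

**Step 3: the line energy.** Let $\Lambda=\infty$, so that $\rho:=\rho_\varepsilon=o(\varepsilon)$. Choose $\psi\in C^\infty(\mathbb R^N)$ with $0<\psi<1$ and $|\partial_{\mathbf n}\psi|\le\eta^2$ on $\partial\Omega$, and with
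$$\int_{\partial\Omega}|\psi-1_{\{v=\beta\}}|\le\eta,\qquad\int_{\partial\Omega}|\nabla\psi|\le\mathcal T(v)+\eta.$$
To obtain it, extend a function from Section 2.2 to $C^1(\mathbb R^N)$, subtract a smooth multiple of $d$ to make the normal derivative small, and mollify.

On $\overline{S_\varepsilon}$ define
$$g:=\sqrt{|\nabla\psi|^2+\eta^2},\qquad\Phi:=\Big(\frac{\psi-t}g,\ d_\rho\Big),\qquad(X,Y):=\frac\Phi\rho,\qquad\Theta:=\frac{U(X,Y)-\alpha}{\beta-\alpha},$$
and set
$$u_\varepsilon:=u^\alpha+\Theta\,(u^\beta-u^\alpha).$$
Since $u^\alpha=u^\beta$ where $r\ge2R\varepsilon$, this function extends smoothly by $u^\alpha$ to all of $\Omega$.

Put $\tau:=r+\rho$. For small $\varepsilon$ we have $Y\ge-1$, and $\rho(Y+2)$ is comparable to $\tau\le C\varepsilon$. Let
$$\Sigma_t:=\{x\in S_\varepsilon:|X|\le R(Y+2)\}.$$
On $\Sigma_t$ we have $|\psi-t|\le C\tau$. Off $\Sigma_t$, the function $u_\varepsilon$ locally equals $u^\beta$ if $t<\psi(x)$, and $u^\alpha$ if $t>\psi(x)$. Applying (5.8) with $\chi=\psi$ and $\chi=1-\psi$ gives
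$$\limsup_{\varepsilon\to0}\Big\langle\int_{S_\varepsilon\setminus\Sigma_t}e_\varepsilon(u_\varepsilon)\Big\rangle\le\int_{\partial\Omega}\sigma(Tu,v)\,d\mathcal H^{N-1}+O(\eta).\tag{5.10}$$

We now estimate the energy in $\Sigma_t$. The two rows of $D\Phi$ are within $\eta+o(1)$ of $\nabla_{\partial\Omega}\psi/g$ and $\mathbf n$, evaluated at a nearest boundary point. These vectors are orthogonal and have length at most one. So the operator norm of $D\Phi$ is at most $1+2\eta$ for small $\varepsilon$.

The derivatives of $\Phi$ of order less than $k$ are bounded, $|D^k\Phi|\le C\tau^{\gamma-1}$, and $\rho^{-j}|D^jU|(X,Y)\le C\tau^{-j}$. The chain rule gives $|D^j\Theta|\le C\tau^{-j}$ for $0\le j\le k$, and
$$(\beta-\alpha)|D^k\Theta|\le(1+2\eta)^k\rho^{-k}|D^kU|(X,Y)+C\tau^{\gamma-k}.$$
By (5.5), $|u^\beta-u^\alpha-(\beta-\alpha)|\le C(\tau/\varepsilon+\varepsilon^\gamma)$. Leibniz' rule, (5.5) and $\tau\le C\varepsilon$ now yield
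$$|D^ku_\varepsilon|\le(1+2\eta)^k\rho^{-k}|D^kU|(X,Y)+C\tau^{-k}\Big(\frac\tau\varepsilon+\varepsilon^\gamma\Big)+C\varepsilon^{-k}B_\varepsilon.\tag{5.11}$$

We square each of the three terms, multiply by $\varepsilon^{2k-1}=L_\varepsilon\rho^{2k-2}$, integrate over $\Sigma_t$, and average.

* The third term contributes $o(1)$, by (5.4).

* A given $x$ belongs to $\Sigma_t$ for a set of $t$ of measure at most $C\tau$. The second term therefore contributes at most
$$CL_\varepsilon\int_1^{C\varepsilon/\rho}y^{1-2k}\Big(\frac{\rho y}\varepsilon+\varepsilon^\gamma\Big)^2dy=o(L_\varepsilon),$$
by dominated convergence.

* For the first term, let $G(Y):=\int_{\mathbb R}|D^kU|^2(X,Y)\,dX$. This function is continuous and at most $C(Y+2)^{1-2k}$. Integrating in $t$, with $|dt|=\rho g\,|dX|$, bounds the contribution by
$$L_\varepsilon(1+2\eta)^{2k}\,\frac1\rho\int_{S_\varepsilon}g\,G(d_\rho/\rho)\,dx.$$
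For fixed $M$, we have $(d_\rho-d)/\rho\to0$ uniformly on $\{d\le M\rho\}$, and the rest of $S_\varepsilon$ contributes at most $CL_\varepsilon M^{2-2k}$. By (5.3), the contribution is at most
$$L_\varepsilon\Big((1+O(\eta))\int_{\partial\Omega}g\int_{\mathbb R^2_+}|D^kU|^2+o(1)\Big).$$

The term containing $W$ contributes at most $C\varepsilon$, because $\langle|\Sigma_t|\rangle\le C\varepsilon^2$.

On $\partial\Omega$ we have $|Y|\le C\rho^\gamma$, and (5.6) gives $|u_\varepsilon-U(X,Y)|\le\delta_\varepsilon^{k-1+\gamma}/\varepsilon$. Where $|X|>3R$, the value $U(X,Y)$ is a well, so $\lambda_\varepsilon V(u_\varepsilon)\to0$ uniformly by (R). Where $|X|\le3R$, we have $V(u_\varepsilon)=V(U(X,0))+o(1)$. Integrating in $t$,
$$\Big\langle\lambda_\varepsilon\int_{\partial\Omega}V(u_\varepsilon)\Big\rangle\le L_\varepsilon\Big(\int_{\partial\Omega}g\int_{\mathbb R}V(U(\cdot,0))+o(1)\Big)+o(1).$$

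Using Young's inequality for the cross terms in (5.11), we conclude that
$$\Big\langle\int_{\Sigma_t}e_\varepsilon(u_\varepsilon)+\lambda_\varepsilon\int_{\partial\Omega}V(u_\varepsilon)\Big\rangle\le L_\varepsilon\Big((c+O(\eta))\int_{\partial\Omega}g+o(1)\Big)+o(1).\tag{5.12}$$
If $L=0$, the right-hand side tends to $0$. If $0<L<\infty$, its upper limit is at most $cL\,\mathcal T(v)+O(\eta)$. With (5.7) and (5.10), this proves (5.9) in the remaining cases.

**Step 4: choice of the levels.** For $\chi\in\{0,1\}$ we have $\int_0^1|1_{\{\phi>s\}}-\chi|\,ds=|\phi-\chi|$, and likewise for $\psi$. In both constructions, the quantity
$$\Delta_\varepsilon:=\|u_\varepsilon-u\|_{L^2(\Omega)}^2+\|Tu_\varepsilon-v\|_{L^2(\partial\Omega)}^2$$
therefore satisfies $\limsup\langle\Delta_\varepsilon\rangle=O(\eta)$.

For each $\varepsilon$, choose $(s,t)$ at which $\mathcal F_\varepsilon(u_\varepsilon)+\eta^{-1/2}\Delta_\varepsilon$ does not exceed its average. By (5.9),
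$$\limsup\mathcal F_\varepsilon(u_\varepsilon)\le\mathcal F_0(u,v)+O(\sqrt\eta),\qquad\limsup\Delta_\varepsilon=O(\sqrt\eta).$$
A diagonal argument as $\eta\to0$, together with part (i), completes the proof. ∎

*Proof of the upper bound in Theorem 1.2(iii).* Let $\mathcal T(v)<\infty$. Repeat Steps 1 and 3 with $u\equiv a$, with $\delta=\varepsilon$, and with admissible profiles $f_{z\xi}$ that are constant near $0$ but not necessarily almost optimal.

Then (5.4) holds, and $u^\xi=\xi$ on $\partial\Omega$ for small $\varepsilon$, so (R) is not needed. The averaged energies in (5.7) and (5.10) remain bounded, and hence are $o(L_\varepsilon)$. Divide (5.12) by $L_\varepsilon$ and conclude as in Step 4. ∎

## 6. Optimality of the boundary regularity

*Proof of Theorem 1.3.* Put $h_\varepsilon:=\varepsilon^{1+2q/((2k-1)p)}$. By the definition of $\gamma_*$,
$$h_\varepsilon^{1-2\gamma_*}=\varepsilon^{2k-3},\qquad h_\varepsilon^{k-1+\gamma_*}/\varepsilon=(h_\varepsilon/\varepsilon)^{k-1/2}=\varepsilon^{q/p}.\tag{6.1}$$
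If $\gamma>\gamma_*$, then (R) holds with $\delta_\varepsilon=h_\varepsilon$, and Theorem 1.2 applies. It remains to find a counterexample of class $C^{k-1,\gamma}$ when $\gamma=\gamma_*>0$.

**Step 1: the domain.** Choose an even integer $B$ with $\pi^k\sum_{i\ge1}B^{-i(1-\gamma)}\le1$, and consider the Weierstrass-type function
$$\varphi(x_1):=\sum_{j\ge0}B^{-j(k-1+\gamma)}\cos(B^jx_1).$$
It belongs to $C^{k-1,\gamma}(\mathbb R)$, and $\varphi'(0)=0$.

Let $\Delta_h^k$ be the $k$-th forward difference in $x_1$, with step $h=\pi B^{-j}$. It annihilates the terms of index greater than $j$ and multiplies the $j$-th term by $(-2)^k$. The earlier terms contribute at most $B^{-j(k-1+\gamma)}$ in total. Hence
$$|\Delta_h^k\varphi(x_1)|\ge(h/\pi)^{k-1+\gamma}\qquad\text{whenever }|\cos(B^jx_1)|\ge\tfrac12.\tag{6.2}$$

Take a smooth bounded domain that coincides with $\{x_N>0\}$ near the origin, and let $\Omega$ be its image under $x\mapsto x+\varphi(x_1)e_N$. Choose $\xi\in\{\alpha,\beta\}$ with $W(\xi)>0$, and write $\sigma:=\sigma(a,\xi)$.

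Suppose, for contradiction, that $\varepsilon_n\to0$, that $u_n\to a$ and $Tu_n\to\xi$ in measure, and that
$$\mathcal F_{\varepsilon_n}(u_n)\to\mathcal F_0(a,\xi)=\sigma\mathcal H^{N-1}(\partial\Omega).$$
We may assume convergence almost everywhere. Proposition 5.2(a) forces
$$e_{\varepsilon_n}(u_n)\,dx\overset*\rightharpoonup\sigma\mathcal H^{N-1}\llcorner\partial\Omega,\qquad\lambda_{\varepsilon_n}\int_{\partial\Omega}V(Tu_n)\to0.\tag{6.3}$$
Lemma 5.1 gives $\varepsilon_n^{2k-1}\|u_n\|_{H^k}^2\le C$.

Given $\eta>0$, take an $\eta$-chart over a cube $Q$ centered at $0$. Choose $h=h_n=\pi B^{-j_n}$ comparable to $h_{\varepsilon_n}$. For $x'\in Q$, write $x_t:=(x',\varphi(x_1)+t)$ and define
$$E_n(x'):=\int_0^\ell e_{\varepsilon_n}(u_n)(x_t)\,dt,\qquad E_n^0(x'):=\int_0^{kh}e_{\varepsilon_n}(u_n)(x_t)\,dt,$$
$$v_n(x'):=u_n(x_0),\qquad s_n(x'):=\varepsilon_n\frac{u_n(x_h)-u_n(x_0)}h.$$
By (6.3),
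$$\limsup\int_QE_n\le(1+\eta)\sigma|Q|.\tag{6.4}$$

**Step 2: almost optimal slices have nonzero slope.** We claim that there is $\tau\in(0,1)$, independent of $\eta$, such that for a.e. $x'$
$$\liminf\big(E_n-\tfrac12E_n^0\big)\ge\sigma,\qquad\liminf\big(E_n-\tau1_{\{|s_n|<\tau\}}\big)\ge\sigma.\tag{6.5}$$
It suffices to consider subsequences along which $E_n(x')$ has a finite limit. By Lemma 3.1(a), a further subsequence of $g_n(t):=u_n(x_{\varepsilon_nt})$ converges in $C^1([0,1])$ to some $g$ with $g(0)=\xi$. Since $h/\varepsilon_n\to0$, we have $u_n(x_{kh})\to\xi$ and $s_n\to g'(0)$. Now (4.1) gives $\liminf(E_n-E_n^0)\ge\sigma$, which proves the first inequality.

For the second, we may also assume that $\lim E_n<\sigma+1$ and $|s_n|<\tau$. Then $\|g\|_{H^k(0,1)}\le C_{\sigma+1}$ and $|g'(0)|\le\tau$, so $|g-\xi|\le t(\tau+C_{\sigma+1}\sqrt t)$ on $[0,t]$ for $0<t<1$. Apply (4.1) with $t_n=\varepsilon_nt$, and use that $W$ and $\sigma(a,\cdot)$ are locally Lipschitz:
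$$\lim E_n\ge\int_0^tW(g)+\sigma(a,g(t))\ge\sigma+t\big(W(\xi)-C(\tau+\sqrt t)\big).$$
Here $C$ depends only on $W$, $\xi$ and $k$. Fixing first $t$ and then $\tau$ small makes the right-hand side at least $\sigma+\tau$. This proves (6.5).

By Fatou's lemma, (6.4) and (6.5),
$$\limsup\int_QE_n^0\le2\eta\sigma|Q|,\qquad\limsup|\{|s_n|<\tau\}|\le\eta\sigma|Q|/\tau.\tag{6.6}$$

**Step 3: roughness forces a small slope.** Let $Q'$ be the concentric cube of half the side. For a.e. $x'\in Q'$, apply Lemma 2.4 in the $(x_1,x_N)$-plane through $x'$, with $J=(x_1,x_1+kh)$. Call the resulting polynomial $P$, and put $A:=\partial_NP(x_1,\varphi(x_1))$.

Consider $t\mapsto P(t,\varphi(t))-A\varphi(t)$. Its $(k-1)$-st derivative is the sum of $(\partial_NP(t,\varphi(t))-A)\varphi^{(k-1)}(t)$ and a function with Lipschitz constant at most $C|P|$. This derivative thus varies by at most $Ch|P|$ on $J$, so the $k$-th difference of the function is at most $Ch^k|P|$. With (2.1) we obtain
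$$|\Delta_h^kv_n-A\Delta_h^k\varphi|\le Ch^k|P|+Ch^{k-1}\|D^ku_n\|_{L^2(D_J)}.$$
Again by (2.1),
$$|A-s_n/\varepsilon_n|\le Ch|P|+Ch^{k-2}\|D^ku_n\|_{L^2(D_J)}.$$
Since $|\Delta_h^k\varphi|\le Ch^{k-1}$, these two estimates give
$$\frac{|s_n|}{\varepsilon_n}|\Delta_h^k\varphi|\le|\Delta_h^kv_n|+Ch^k|P|+Ch^{k-1}\|D^ku_n\|_{L^2(D_J)}.$$

Let $\overline{E_n^0}(x')$ be the mean of $E_n^0$ over $J$ in the variable $x_1$. Then $\|D^ku_n\|_{L^2(D_J)}^2\le kh\,\varepsilon_n^{1-2k}\,\overline{E_n^0}$. By (6.1) and (6.2), on the set $Q_n:=\{x'\in Q':|\cos(B^{j_n}x_1)|\ge\frac12\}$ we have
$$|s_n|\le C\varepsilon_n^{-q/p}|\Delta_h^kv_n|+Ch^{1/2}\varepsilon_n^{k-1/2}|P|+C\big(\overline{E_n^0}\big)^{1/2},\tag{6.7}$$
with $C$ independent of $\eta$.

The first term on the right tends to $0$ in measure, because (6.3) and the lower bound on $V$ near $\xi$ give $\varepsilon_n^{-q/p}(v_n-\xi)\to0$ in measure.

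The second term tends to $0$ in $L^2(Q')$. Indeed, (2.2) and the embedding $H^1(0,\ell)\subset L^\infty(0,\ell)$ on vertical lines give
$$\int_{Q'}|P|^2dx'\le C_\ell\|u_n\|_{H^k(\Omega)}^2\le C_\ell'\,\varepsilon_n^{1-2k}.$$

Finally, $\int_{Q'}\overline{E_n^0}\le\int_QE_n^0$ and $|Q_n|\to\frac23|Q'|$. Split $Q_n$ according to whether $|s_n|<\tau$. Then (6.6), (6.7) and Chebyshev's inequality give
$$\tfrac23|Q'|\le C\eta\,(\tau^{-1}+\tau^{-2})\,|Q|,$$
with $C$ and $\tau$ independent of $\eta$. This is false for small $\eta$. Hence $(a,\xi)$ has no recovery sequence for $\mathcal F_0$ on $\Omega$. ∎
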